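\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,titlesec,hyperref}
\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Frac}{\mathrm{Frac}}
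\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ri}{\operatorname{Res}^{\infty}}
\newcommand{\ca}{\mathrm{cap}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large SEMINORMAL FORMS AND A CLOSED EVALUATION FORMULA FOR KHOVANOV-LAUDA-ROUQUIER'S CATEGORIFICATION OF QUANTUM GROUPS}

\bigskip\hrule height 1.5pt\bigskip

\begin{small}\begin{minipage}{14cm}
\noindent\textbf{Abstract --}
We give an explicit model of the Khovanov-Lauda-Rouquier $2$-category $\U$ of a symmetrizable Kac-Moody algebra. Its $2$-cells are the families of rational functions, indexed by matchings of the boundary points, which have simple poles and satisfy an explicit residue condition. Every generator acts on these families by a closed formula. We deduce a state sum which evaluates all closed diagrams, in every type and without any rewriting. The universal construction recovers $\U$ from this state sum. Finally, the principal $2$-representation with prescribed bubbles is simple exactly when none of its bubble series is rational.

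\smallskip\noindent\textbf{M.S.C. 2010 -- 17B37, 18D05, 20C08, 68Q42.}
\end{minipage}\end{small}
\end{center}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Khovanov and Lauda \cite{KL3} and Rouquier \cite{Rou} attached to a symmetrizable Kac-Moody algebra $\g$ a linear $2$-category $\U$, defined by string diagrams and local relations. Such a definition raises two questions. The first is whether the relations are consistent, so that the expected diagrams are linearly independent. The second is to say what a given diagram is equal to. The first question is settled. The objective of this paper is to answer the second one by a formula, for every $\g$.

\subsubsection*{Non-degeneracy and rewriting}
The linear independence statement is known as non-degeneracy. Khovanov and Lauda proved it for $\mathfrak{sl}_n$ using flag varieties. Dupont \cite{Dup} treated the simply-laced case by rewriting modulo isotopies, and Webster \cite{Web} proved the general case by deformation. Rewriting methods for diagrammatic categories have since been developed further in \cite{Sch,BS,GLM}. They produce a basis and a procedure which reduces a diagram to that basis, but no formula for the outcome of the procedure.

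Formulas are available for two parts of the theory. Diagrams whose strands all point upward form the KLR algebras, which act faithfully on polynomials \cite{KL1,Rou}. In type $A$, diagrams can be sent to foams \cite{QR}, and closed foams are evaluated by the state sum of Robert and Wagner \cite{RW}. To our knowledge, neither tool has been extended to the whole of $\U$ in general type. We extend both.

\subsubsection*{Seminormal forms}
By duality, it is enough to describe the spaces $H(w)$ of $2$-cells from an identity $1$-cell to a word $w$ in the generating $1$-cells. To each matching $m$ of the letters of $w$ we attach a vector $[m]$ of $H(w)$, which is a common eigenvector of the dots. Every $2$-cell is then uniquely a sum $\sum_m f_m[m]$, where $f_m$ is a rational function with one variable for each arc of $m$. We call this sum its \emph{seminormal form}. The first two results describe $\U$ without reference to its relations.

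\begin{quote}
\noindent{\bf Theorem \ref{T:Residue}}.
\emph{A family $(f_m)$ is the seminormal form of a $2$-cell if and only if its only poles are simple poles along the diagonals and their residues satisfy the explicit conditions given in \ref{T:Residue}.}

\smallskip
\noindent{\bf Theorem \ref{T:Action}}.
\emph{Dots, crossings, cups and caps act on seminormal forms by closed formulas. A cap acts by a residue at infinity when it closes a loop, and by restriction to a diagonal or by zero when it joins two arcs.}
\end{quote}

\subsubsection*{Evaluation of closed diagrams}
A \emph{state} of a diagram is a choice, for each crossing of two strands of the same colour, between keeping it and smoothing it. Each state $\sigma$ has a weight $W_\sigma$, which is a product of local factors.

\begin{quote}
\noindent{\bf Theorem \ref{T:StateSum}}.
\emph{Every closed diagram is equal to the sum, over its admissible states $\sigma$, of an iterated residue of $W_\sigma$.}
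\end{quote}

This formula determines $\U$, in the way that the Robert-Wagner formula determines a category of foams (Corollary \ref{C:Universal}). This follows from a criterion about the $2$-representations $\U_\chi$ obtained by giving scalar values $\chi$ to the bubbles of the rightmost region.

\begin{quote}
\noindent{\bf Theorem \ref{T:Kronecker}}.
\emph{The $2$-representation $\U_\chi$ is simple if and only if none of the generating series of its bubbles is a rational function.}
\end{quote}

\subsubsection*{Earlier ideas, and limits of the results}
The intertwiners that we use are standard for KLR algebras, see \cite{KK}. We use the generating series for bubbles in the form given by Brundan, Savage and Webster \cite{BSW}. Inverting differences of dots is a key step in \cite{Web,BWW}. Theorem \ref{T:Residue} is modelled on the residue construction of Hecke algebras by Ginzburg, Kapranov and Vasserot \cite{GKV}. The universal construction comes from \cite{BHMV}, and its link with rational series from \cite{Kh}. The new points are the residue conditions for arbitrary orientations and the formula for a cap applied to functions with poles.

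Three limits should be stated. Non-degeneracy is an input of our proofs, and is not reproved. The individual terms of the state sum depend on a height function on the diagram, unlike those of \cite{RW}. Lastly, we do not obtain explicit bases of cyclotomic KLR algebras, a problem raised in \cite{HS}.

\subsubsection*{Organization of the paper}
Section \ref{S:Prelim} lists the properties of $\U$ that we need. In Section \ref{S:Seminormal} we construct seminormal forms, characterize them, and compute the action of the generators. Section \ref{S:Closed} contains the state sum and the simplicity criterion. It ends with a proof that evaluating closed diagrams is $\#\mathrm{P}$-hard.

\section{Preliminaries}
\label{S:Prelim}

We write $\Ri_u F$ for the coefficient of $u^{-1}$ in the expansion of $F$ as a Laurent series in $u^{-1}$, all other variables being treated as constants. Diagrams are read from bottom to top, and a product $fg$ means that $f$ is placed above $g$.

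\subsection{The $2$-category $\U$}

\subsubsection{Parameters}
Fix a generalized Cartan matrix $(a_{ij})_{i,j\in I}$ with $I$ finite and with symmetrizers $d_i$. Fix a weight lattice $X$ in which the simple roots $\alpha_i$ are linearly independent, and write $\mu_i=\langle h_i,\mu\rangle$ for $\mu\in X$. Let $\K$ be a field in which the $d_i$ are invertible. For $i\neq j$, let $Q_{ij}(u,v)=Q_{ji}(v,u)$ be the usual homogeneous polynomials, of degree $-a_{ij}$ in $u$ with invertible leading coefficient. We set
\[
\kappa_{ij}(u,v)=Q_{ij}(u,v)\quad (i\neq j),\qquad \kappa_{ii}(u,v)=(u-v)^{-2}.
\]

We use the cyclic version of $\U$ defined in \cite{BHLW}. It is isomorphic to the $2$-categories of Khovanov-Lauda and of Rouquier \cite{BHLW,Bru}. Its $0$-cells are the weights. Its generating $1$-cells are $E_{+i}$ and $E_{-i}$, drawn as upward and downward strands of \emph{colour} $i$. If an upward strand of colour $i$ has weight $\mu$ on its right, then it has weight $\mu+\alpha_i$ on its left. The $2$-cells are generated by the dots, the upward crossings $\tau$, and the cups and caps of both orientations. Isotopic diagrams are equal, and the other crossings are rotations of $\tau$. A crossing is \emph{monochrome} if its two strands have the same colour.

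\subsubsection{Relations}
\label{SSS:Relations}
The following relations hold in $\U$, see \cite{KL3,BHLW,BSW}.
\begin{enumerate}[{\bf i)}]
\item On two upward strands of colours $i,j$, with dots $x_1$ on the left and $x_2$ on the right, we have $x_1\tau-\tau x_2=\tau x_1-x_2\tau=\delta_{ij}$. Moreover $\tau^2=Q_{ij}(x_1,x_2)$ if $i\neq j$, and $\tau^2=0$ if $i=j$.
\item A double crossing of two strands with opposite directions is the identity if the colours differ. If the colours agree, it is minus the identity, modulo $2$-cells which factor through an identity $1$-cell.
\item Moving a strand across a crossing changes a diagram by a linear combination of diagrams with fewer crossings.
\item For each weight $\mu$ there are series $O_i^\mu(u)\in\End(1_\mu)((u^{-1}))$, whose leading term is a non-zero scalar times $u^{\mu_i}$. A circle of colour $i$ lying in a region $\mu$ and carrying a polynomial $g$ in its dot equals $\Ri_u\, g(u)O_i^\mu(u)$ if it is counterclockwise, and $\Ri_u\, g(u)O_i^\mu(u)^{-1}$ if it is clockwise.
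\item On an upward strand of colour $j$ with dot $x$, the series $O_i^{\mu+\alpha_j}(u)$ placed on the left equals $\kappa_{ij}(u,x)^{-1}$ times the series $O_i^\mu(u)$ placed on the right.
\item Consider a curl on a strand of colour $i$ with dot $x$. Suppose that it lies in a region $\mu$ and that its loop carries a polynomial $g$. It equals
\[
\Ri_u\frac{g(u)\,O_i^\mu(u)}{u-x}\qquad\text{or}\qquad -\Ri_u\frac{g(u)\,O_i^\mu(u)^{-1}}{u-x},
\]
according to whether the loop is counterclockwise or clockwise.
\end{enumerate}

\subsection{Matchings and non-degeneracy}

From now on we fix a weight $\lambda$, and we write $O_i=O_i^\lambda$ and $\Sym=\End(1_\lambda)$.

\subsubsection{Matchings}
For a word $w=(\e_1i_1,\dots,\e_Ni_N)$ with signs $\e_p=\pm1$ and total weight $\sum_p\e_p\alpha_{i_p}=0$, let $H(w)$ be the space of $2$-cells from $1_\lambda$ to $E_{\e_1i_1}\cdots E_{\e_Ni_N}1_\lambda$. Bending the lower ends of a diagram upward on the left identifies any space of $2$-cells with rightmost weight $\lambda$ with some $H(w)$.

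A \emph{matching} of $w$ is a partition of the positions into \emph{arcs}, each made of a positive and a negative position of the same colour. Two arcs \emph{cross} if their ends interlace. Two arcs which do not cross are \emph{antiparallel} if the signs of their four ends alternate, and \emph{parallel} otherwise.

Let $z_p$ be the dot at a positive position $p$, and let $A_w$ be the polynomial ring over $\Sym$ in the $z_p$. It acts on $H(w)$, with $\Sym$ acting in the outer region. If $a$ is an arc with positive end $p$, we also write $z_a$ for $z_p$ and call it the variable of $a$.

A \emph{minimal diagram} of a matching $m$ is a diagram without dots, closed components or self-crossings, which connects the positions as $m$ does, and in which two strands cross at most once. We choose one, and denote it by $D_m$. Two minimal diagrams of $m$ are related by isotopies and the moves of \ref{SSS:Relations} {\bf iii)}.

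\begin{theorem}[{\cite[Section 3.2]{KL3}, \cite[Theorem A]{Web}}]
\label{T:Nondeg}
The ring $\Sym$ is the polynomial algebra on the non-leading coefficients of the series $O_i$. The diagrams $D_m$ form a basis of the $A_w$-module $H(w)$. A diagram with at most $r$ crossings is an $A_w$-linear combination of those $D_m$ which have at most $r$ crossings.
\end{theorem}

In particular, $H(w)$ embeds in $V(w):=\Frac(A_w)\otimes_{A_w}H(w)$.

\section{Seminormal forms}
\label{S:Seminormal}

\subsection{The calculus of intertwiners}

\subsubsection{Intertwiners}
On two upward strands of colours $i$ and $j$ we set
\begin{equation}
\label{E:S}
S=\tau\quad\text{if } i\neq j,\qquad S=1-(x_1-x_2)\tau\quad\text{if } i=j.
\end{equation}
Relation \ref{SSS:Relations} {\bf i)} gives $Sx_1=x_2S$ and $Sx_2=x_1S$, and also $S^2=1$ when $i=j$. An \emph{$S$-diagram} is a diagram in which every crossing stands for the corresponding rotation of $S$. Thus dots slide freely along the strands of an $S$-diagram. After a rotation, the term $1$ of (\ref{E:S}) becomes the oriented smoothing of the crossing. The dots $x_1$ and $x_2$ then sit on the left and right outgoing legs, as seen in the direction of the strands.

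\begin{lemma}
\label{L:Basis}
Let $m$ be a matching of $w$, and let $[m]\in H(w)$ be a minimal diagram of $m$, read as an $S$-diagram.
\begin{enumerate}[{\bf i)}]
\item We have $[m]=\pm\prod(z_a-z_b)\,D_m$ modulo the $D_{m'}$ with fewer crossings, where the product is over the pairs of crossing arcs of the same colour. The vectors $[m]$ form a basis of $V(w)$.
\item The dots at both ends of an arc $a$ of $m$ act on $[m]$ by $z_a$. Conversely, if the two ends of each arc of $m$ act in the same way on a vector of $V(w)$, then this vector is a multiple of $[m]$.
\item The vector $[m]$ does not depend on the minimal diagram.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand each monochrome crossing by (\ref{E:S}). Smoothings have fewer crossings, and dots may be moved to the positive ends modulo diagrams with fewer crossings. With Theorem \ref{T:Nondeg} this gives the formula in {\bf i)}, and the $[m]$ form a basis by triangularity. The sign of each factor $z_a-z_b$ depends only on the cyclic order of the four ends.

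The first claim of {\bf ii)} holds because dots slide. If $m'\neq m$, some arc of $m$ has its ends on two different arcs of $m'$. The difference of the dots at these ends acts on $[m']$ by a non-zero scalar of $\Frac(A_w)$. This gives the converse.

By {\bf ii)}, two minimal diagrams give proportional vectors. By {\bf i)} and \ref{SSS:Relations} {\bf iii)}, these vectors have the same coefficient on $D_m$, so they are equal.
\end{proof}

The expansion $h=\sum_m f_m[m]$ of an element of $H(w)$, with $f_m\in\Frac(A_w)$, is its \emph{seminormal form}.

\subsubsection{Bigon factors}
Let $a$ and $b$ be two arcs of a matching which do not cross, with colours $i$ and $j$. We set
\[
\beta(a,b)=
\begin{cases}
Q_{ij}(z_a,z_b)&\text{if $i\neq j$ and $a,b$ are parallel,}\\
(z_a-z_b)^2&\text{if $i=j$ and $a,b$ are antiparallel,}\\
1&\text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{L:Moves}
\begin{enumerate}[{\bf i)}]
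\item An $S$-diagram containing an empty curl is zero.
\item Consider an $S$-diagram without dots, closed components or self-crossings, in which two strands cross at most twice. Let $m$ be its matching. Then it equals $\prod\beta(a,b)\,[m]$, where the product is over the pairs of strands which cross twice.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf i)} Close the right strand of $1-(x_1-x_2)\tau$, and let $O$ be the series of the region containing the loop. By \ref{SSS:Relations} {\bf iv)} and {\bf vi)} the result is
\[
\Ri_u O(u)^{-1}+\Ri_u\frac{(x-u)\,O(u)^{-1}}{u-x}=0.
\]
Closing the left strand gives $\Ri_u O(u)-\Ri_u\,(u-x)O(u)/(u-x)=0$.

{\bf ii)} Three strands crossing pairwise in a small disc form a minimal diagram. Hence Lemma \ref{L:Basis} {\bf iii)}, which holds for every weight, shows that moving a strand across a crossing does not change an $S$-diagram.

Next, an empty bigon can be removed at the cost of the factor $\beta$. For parallel strands this is the value of $S^2$. For antiparallel strands of different colours it is \ref{SSS:Relations} {\bf ii)}. Consider antiparallel strands of the same colour, with dots $x$ and $y$. The bigon intertwines the dots, so it is a multiple of the identity by Lemma \ref{L:Basis} {\bf ii)}. We find the multiple by computing modulo $2$-cells which factor through an identity $1$-cell, and this discards all smoothings. The strand which leaves one crossing on the left leaves the other on the right. So the bigon is $(x-y)(y-x)$ times the ordinary double crossing, and it equals $(x-y)^2$ by \ref{SSS:Relations} {\bf ii)}.

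Finally, if two strands cross twice, then moving strands across crossings produces an empty bigon. This is Steinitz's lemma, see \cite[Section 6]{CIM}. These moves preserve the number of crossings of each pair of strands, and the two sides of the bigon are parallel exactly when the corresponding arcs of $m$ are. We conclude by induction on the number of crossings.
\end{proof}

\subsection{The residue conditions}

\subsubsection{Exchanging two arcs}
Let $p\neq q$ be positive positions of the same colour. For a matching $m$, let $m^{pq}$ be the matching obtained by exchanging the partners of $p$ and $q$. The arcs ending at $p$ and $q$ are either antiparallel in both $m$ and $m^{pq}$, or they cross in one and are parallel in the other.

Suppose that they cross in $m$, and let $a'$ be the arc of $m^{pq}$ ending at $p$. We set
\[
\Gamma_m^{pq}=\prod_e\beta(e,a').
\]
Here $e$ runs over the arcs which cross both arcs ending at $p$ and $q$ in $m$, and cross neither of them in $m^{pq}$. We say that a function is \emph{regular along} $z_p=z_q$ if it lies in the localization of $A_w$ at the prime $(z_p-z_q)$.

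\begin{theorem}
\label{T:Residue}
An element $\sum_m f_m[m]$ of $V(w)$ belongs to $H(w)$ if and only if the following conditions hold.
\begin{enumerate}[{\bf i)}]
\item For every $m$, the function $f_m\prod(z_a-z_b)$ lies in $A_w$, where the product is over the pairs of arcs of $m$ of the same colour which are crossing or parallel.
\item Whenever two arcs of $m$ of the same colour, with positive ends $p$ and $q$, cross each other, the function
\[
f_{m^{pq}}+\Gamma_m^{pq}\,f_m
\]
is regular along $z_p=z_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The module $H(w)$ is free over the unique factorization domain $A_w$. It is therefore the intersection of its localizations at the primes $\p$ generated by an irreducible element. If $\p$ is not generated by a difference of two variables of the same colour, then the $[m]$ form a basis of $H(w)_\p$ by Lemma \ref{L:Basis} {\bf i)}.

Let $\p=(z_p-z_q)$, where $p$ and $q$ have the same colour. If the arcs ending at $p$ and $q$ do not cross in $m$, set $h_m=[m]$. If they cross, take any minimal diagram of $m$, keep $\tau$ at their crossing, and replace all the other crossings by $S$. Call the result $h_m$. In both cases, modulo diagrams with fewer crossings, $h_m$ is $D_m$ times an element of $A_w$ which is not in $\p$. Hence the $h_m$ form a basis of $H(w)_\p$.

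Suppose that the two arcs cross. The dots on the outgoing legs of their crossing slide to the positions $p$ and $q$. By (\ref{E:S}),
\[
\pm(z_p-z_q)\,h_m=D'-[m],
\]
where $D'$ is the $S$-diagram obtained by smoothing that crossing. It has matching $m^{pq}$, and Lemma \ref{L:Moves} {\bf ii)} applies to it. The only pairs of strands which cross twice in $D'$ consist of an arc $e$ occurring in $\Gamma_m^{pq}$ and one of the two new strands, with one such pair for each $e$. Such an arc $e$ runs between the two new arcs, which are parallel. So its bigon factors with them agree modulo $\p$. We obtain
\begin{equation}
\label{E:Generator}
h_m=\pm\frac{\widetilde\Gamma\,[m^{pq}]-[m]}{z_p-z_q},\qquad \widetilde\Gamma\in A_w,\quad \widetilde\Gamma\equiv\Gamma_m^{pq}\pmod{\p}.
\end{equation}

It follows that $\sum_m f_m[m]$ lies in $H(w)_\p$ if and only if two conditions hold. First, $f_m$ is regular when the two arcs are antiparallel. Second, when they cross, both $(z_p-z_q)f_m$ and $f_{m^{pq}}+\widetilde\Gamma f_m$ are regular. In the second condition we may replace $\widetilde\Gamma$ by $\Gamma_m^{pq}$, since $f_m$ has at most a simple pole. Taken over all $\p$, these are conditions {\bf i)} and {\bf ii)}.
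\end{proof}

\begin{example}
For $w=(+i,-i,+i,-i)$ the two matchings are antiparallel, so $H(w)$ consists of all pairs of polynomials. For $w=(+i,+j,+i,-i,-j,-i)$ with $i\neq j$, let $m$ be the matching whose arcs all cross and $m'$ the nested one. Then $H(w)$ consists of the pairs $(f_m,f_{m'})$ with at most simple poles along $z_1=z_3$, and no other poles, such that $f_{m'}+Q_{ij}(z_1,z_2)f_m$ is regular. This one condition encodes the correction term of the KLR braid relation.
\end{example}

\subsection{The action of the generators}

Placing a generator on top of a diagram, at given positions, defines a map $H(w)\to H(w')$. In the following statement each arc keeps its variable when its ends are moved.

\begin{theorem}
\label{T:Action}
Let $h=\sum_m f_m[m]$ be in $H(w)$. The seminormal form of its image under a generator is obtained by applying the following rules to each term $f[m]$.
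\begin{enumerate}[{\bf i)}]
\item A dot at an end of the arc $a$ multiplies by $z_a$.
\item A cup adds a new arc to $m$ and leaves $f$ unchanged.
\item Consider an upward crossing at the positions $p,p+1$. Let $a,b$ be the arcs ending there, with colours $i,j$, and let $sm$ be the matching obtained by swapping these two ends. Then
\[
f[m]\longmapsto
\begin{cases}
f\,[sm]&\text{if $i\neq j$ and $a,b$ do not cross,}\\[2pt]
Q_{ij}(z_a,z_b)\,f\,[sm]&\text{if $i\neq j$ and $a,b$ cross,}\\[2pt]
\dfrac{f}{z_a-z_b}\,\bigl([m]+[sm]\bigr)&\text{if $i=j$.}
\end{cases}
\]
\item Consider a cap of colour $i$ at the positions $p,p+1$. Let $a$ be the arc ending at its positive leg and $b$ the arc ending at its negative leg. Let $x_q$ be the variable of the arc ending at a position $q$, and set
\begin{equation}
\label{E:Theta}
\Theta(u)=O_i(u)\prod_{q>p+1}\kappa_{i\,i_q}(u,x_q)^{-\e_q}.
\end{equation}
Then
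\[
f[m]\longmapsto
\begin{cases}
\Ri_{z_a}\bigl(f\,\Theta(z_a)^{-\e_p}\bigr)\,[m\setminus a]&\text{if $a=b$,}\\[2pt]
0&\text{if $a$ and $b$ cross,}\\[2pt]
f|_{z_a=z_b}\,\prod_c\beta(c,d)\,[m']&\text{otherwise.}
\end{cases}
\]
In the last line, $m'$ is obtained by merging $a$ and $b$ into one arc $d$ with variable $z_b$, and $c$ runs over the arcs which cross both $a$ and $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rules {\bf i)} and {\bf ii)} are clear. Since dots slide through $S$, Lemma \ref{L:Moves} {\bf ii)} shows that $S$ sends $f[m]$ to $f[sm]$, multiplied by $Q_{ij}(z_a,z_b)$ if $i\neq j$ and the arcs cross. This is {\bf iii)} for $i\neq j$. For $i=j$ we have $(x_1-x_2)\tau=1-S$. The element $x_1-x_2$ acts by $z_a-z_b$ on $[m]$ and by $z_b-z_a$ on $[sm]$, which gives {\bf iii)}.

We now prove {\bf iv)}. Write $x$ for the variable at the positive leg and $y$ for the dot at the negative leg. Let $F=\Frac(A_{w'})$, so that $\Frac(A_w)=F(x)$. The cap extends to an $F$-linear map
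\[
\ca:\ F\otimes_{A_{w'}}H(w)\longrightarrow V(w').
\]
Let $\Phi$ be the $F$-linear map on the same space given by the formula. It is well defined. Indeed, in its last line the arcs $a$ and $b$ are antiparallel, so $f_m$ is regular along $z_a=z_b$ by Theorem \ref{T:Residue}. We show that $\ca=\Phi$ in four steps.

\smallskip\noindent\emph{Step 1: the two maps agree on $H_0=\bigoplus_m F[x]\,[m]$.}
Consider $x^k[m]$. If $a=b$, this arc crosses nothing, and the cap closes it into a circle with $k$ dots. The circle is clockwise exactly when $\e_p=+1$. By \ref{SSS:Relations} {\bf v)}, the series of the region containing it acts as $\Theta$, and \ref{SSS:Relations} {\bf iv)} gives the first line. If $a$ and $b$ cross, choose a minimal diagram in which their crossing is at the top. The cap then creates an empty curl, and the result is zero by Lemma \ref{L:Moves} {\bf i)}. In the remaining case, the dots slide to the positive end of $d$, and Lemma \ref{L:Moves} {\bf ii)} gives the last line.

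\smallskip\noindent\emph{Step 2: generators modulo $H_0$.}
Consider the localizations of the $F[x]$-module $F\otimes H(w)$ computed in the proof of Theorem \ref{T:Residue}. They show that this module is generated by $H_0$ and elements $h$ of the form (\ref{E:Generator}), with denominator $x-z_q$. There is one such element for each matching $m$ and each arc of colour $i$ which crosses $a$ in $m$, and $q$ is the positive end of that arc. We may use any minimal diagram to construct it. As $(x-z_q)h$ lies in $H_0$, these elements span $F\otimes H(w)$ over $F$ modulo $H_0$. It remains to compare $\ca(h)$ and $\Phi(h)$.

Since $a$ crosses another arc, we have $a\neq b$. Let $r$ be the positive end of $b$.

\smallskip\noindent\emph{Step 3: the case $r\neq q$.}
In both matchings occurring in $h$, the negative leg is joined to $r$. Thus $yh=z_rh$. Dots slide over a cap, so $\ca(xh)=\ca(yh)=z_r\,\ca(h)$. The formula also gives $\Phi(xh)=z_r\Phi(h)$. By Step 1,
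\[
(z_r-z_q)\,(\ca-\Phi)(h)=(\ca-\Phi)\bigl((x-z_q)h\bigr)=0,
\]
and $z_r-z_q$ is invertible in $F$.

\smallskip\noindent\emph{Step 4: the case $r=q$.}
Here $a$ crosses $b$. We choose a minimal diagram in which this crossing is at the top. Then $h$ is a sideways crossing at the positions $p,p+1$ applied to a vector $[m'']$, in which the two arcs do not cross. Let $\ca'$ be the cap of the opposite orientation at these positions. By Step 1, $\ca'[m'']=\gamma\,[m']$ for some matching $m'$ of $w'$ and some $\gamma\in A_{w'}$.

The smoothing of the sideways crossing is $\ca'$ followed by a cup. It sends $[m'']$ to $\gamma\,[m'\cup o]$, where $o$ is the arc $\{p,p+1\}$. The left outgoing leg of the crossing is the downward one if $\e_p=+1$, and the upward one if $\e_p=-1$. So (\ref{E:S}) gives
\[
h=-\e_p\,\frac{\gamma\,[m'\cup o]-[m]}{x-z_q},
\qquad\text{whence}\qquad
\Phi(h)=-\e_p\,\gamma\,\Ri_x\frac{\Theta(x)^{-\e_p}}{x-z_q}\;[m'].
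\]
On the other hand, the cap placed on the sideways crossing is $\ca'$ carrying a curl. This curl lies in the region whose series acts as $\Theta$, and it is clockwise exactly when $\e_p=+1$. Relation \ref{SSS:Relations} {\bf vi)} gives the same expression for $\ca(h)$.
\end{proof}

\begin{remark}
Theorems \ref{T:Residue} and \ref{T:Action} solve the word problem in $\U$ in closed form. One applies the rules to the empty matching, one generator at a time, and two $2$-cells are equal exactly when the resulting families agree. Their coordinates in Khovanov and Lauda's basis are then found by triangular elimination, using Lemma \ref{L:Basis} {\bf i)}.
\end{remark}

\section{Evaluation of closed diagrams}
\label{S:Closed}

\subsection{The state sum}

\subsubsection{States and weights}
\label{SSS:States}
Let $D$ be a closed diagram with outer weight $\lambda$. We write it as a vertical composite of layers, each containing one dot, upward crossing, cup or cap. A \emph{state} $\sigma$ of $D$ is a set of monochrome crossings. We smooth these crossings and keep all the others. The part of the resulting picture below a given height defines a matching at that height. The state is \emph{admissible} if no cap joins two arcs which cross in the matching just below it.

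Each cup creates an arc with a new variable. With the notation of Theorem \ref{T:Action}, applied to the matching just below it, each layer has the following weight. Each cap also has a residue operator.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Layer & Weight & Operator\\
\hline
cup & $1$ & \\
dot on $a$ & $z_a$ & \\
monochrome crossing, smoothed or not & $(z_a-z_b)^{-1}$ & \\
other crossing, if $a$ and $b$ do not cross & $1$ & \\
other crossing, if $a$ and $b$ cross & $Q_{ij}(z_a,z_b)$ & \\
cap with $a=b$ & $\Theta(z_a)^{-\e_p}$ & $\Ri_{z_a}$\\
cap with $a\neq b$ & $(z_a-z_b)^{-1}\prod_c\beta(c,d)$ & $\Res_{z_a=z_b}$\\
\hline
\end{tabular}
\end{center}
The last operator is the usual residue in the variable $z_a$ at the point $z_b$. Let $W_\sigma$ be the product of the weights of all layers. Let $R_1^\sigma,\dots,R_n^\sigma$ be the operators of the caps, from bottom to top. Each of them eliminates one of the $n$ variables.

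\begin{theorem}
\label{T:StateSum}
For every closed diagram $D$, the following equality holds in $\End(1_\lambda)$:
\[
D=\sum_{\sigma\ \mathrm{admissible}}R_n^\sigma\cdots R_1^\sigma\;W_\sigma .
\]
In particular, the right-hand side is invariant under isotopy and under all the relations of $\U$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T:Action} to the layers in turn, starting from the empty matching. In rule {\bf iv)}, replace $f|_{z_a=z_b}$ by $\Res_{z_a=z_b}f/(z_a-z_b)$. This does not change the result, because $f$ is regular along $z_a=z_b$. All the rules are now additive and defined on arbitrary rational functions. We may therefore follow the two terms produced by each monochrome crossing separately, and this gives one term for each state.

The term of a state which is not admissible vanishes by the second line of {\bf iv)}. For an admissible state, the weight of a layer involves no variable that was eliminated below it. So all the weights can be moved inside all the residues.
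\end{proof}

\begin{example}
Let $D$ be the clockwise closure of $x_1\tau$ on two strands of colour $i$. Let $z_1$ and $z_2$ be the variables of the outer and inner cups. Only the smoothed state is admissible, and
\[
D=\Ri_{z_1}\Ri_{z_2}\ \frac{z_1}{z_1-z_2}\cdot\frac{(z_2-z_1)^2}{O_i(z_2)}\cdot\frac1{O_i(z_1)}=b_0b_2-b_1^2,
\]
where $b_k$ is the clockwise bubble with $k$ dots.
\end{example}

\subsection{The universal construction}

\subsubsection{Principal $2$-representations}
Let $L$ be a field extension of $\K$, and let $\chi:\Sym\to L$ be a morphism of $\K$-algebras. Giving $\chi$ amounts to giving series $\chi(O_i)\in L((u^{-1}))$ with the prescribed leading terms. Let $\U_\chi$ be the category whose objects are the $1$-cells with rightmost weight $\lambda$. Its morphisms are the $2$-cells, with scalars extended along $\chi$ in the rightmost region. The $2$-category $\U$ acts on it by horizontal composition on the left.

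An \emph{ideal} of $\U_\chi$ is a family of $L$-subspaces of morphisms which is stable under this action and under vertical composition with arbitrary morphisms. We call $\U_\chi$ \emph{simple} if it has no non-zero proper ideal. An ideal is proper exactly when it does not contain the identity of $1_\lambda$.

\begin{theorem}
\label{T:Kronecker}
The $2$-representation $\U_\chi$ is simple if and only if none of the series $\chi(O_i)$ belongs to $L(u)$.
\end{theorem}

\begin{proof}
Suppose that no $\chi(O_i)$ is rational, and let $J$ be a non-zero ideal. After bending strands, $J$ contains a non-zero element $h$ of some $L\otimes_\Sym H(w)$. The triangularity in Lemma \ref{L:Basis} {\bf i)} survives specialization. Multiplying $h$ by a product of differences of variables, we may thus assume that $h=\sum_m f_m[m]$, where the $f_m$ are polynomials over $L$.

Fix $m$ with $f_m\neq0$. For each $m'\neq m$, choose an arc of $m'$ which is not in $m$, and apply the difference of the dots at its two ends. This kills $[m']$ and multiplies $[m]$ by a non-zero polynomial. Hence $J$ contains $f[m]$ for some non-zero polynomial $f$.

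We now apply intertwiners between ends of different arcs, until the arcs lie side by side with no nesting. By Lemma \ref{L:Moves} {\bf ii)}, this only multiplies $f$ by bigon factors, which are non-zero. Adding dots and closing all the arcs, we find that $J$ contains the scalars
\begin{equation}
\label{E:Moments}
\Ri_{z_1}\cdots\Ri_{z_n}\ f\prod_{a=1}^n z_a^{k_a}\,\chi(O_{i_a})(z_a)^{\pm1},\qquad k_1,\dots,k_n\geq0,
\end{equation}
where $f\neq0$ and the signs are given by the orientations of the arcs.

For a series $O$ which is not rational, the map $g\mapsto(\Ri_z\,z^kg(z)O(z))_{k\geq0}$ is injective on $L[z]$. Indeed, if $g$ is in its kernel then $gO$ is a polynomial. A tensor product of injective linear maps is injective, so one of the scalars (\ref{E:Moments}) is non-zero. Hence $J$ contains the identity of $1_\lambda$.

Conversely, suppose that $R\,\chi(O_i)$ is a polynomial for some non-zero $R\in L[u]$. By Theorem \ref{T:Nondeg}, the endomorphism algebra of $E_{+i}1_\lambda$ in $\U_\chi$ is $L[x]$. So $R(x)$ generates a non-zero ideal $J$. An endomorphism of $1_\lambda$ in $J$ is a combination of closed diagrams in which $R(x)$ lies on a strand having the outer region on its right. Cutting the strand at that point shows that such a diagram is the counterclockwise closure of $R(x)g(x)$ for some $g\in L[x]$. Its value is $\Ri_u\,g(u)R(u)\chi(O_i)(u)=0$. So $J$ is proper.
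\end{proof}

\begin{corollary}
\label{C:Universal}
A linear combination of diagrams is zero in $\U$ if and only if the state sum of Theorem \ref{T:StateSum} vanishes on all its closures. Thus $\U$ is obtained from this state sum by the universal construction.
\end{corollary}

\begin{proof}
Take $L=\Frac(\Sym)$, with $\chi$ the inclusion. The coefficients of a rational series lie in a finitely generated field, while those of $O_i$ have infinite transcendence degree over $\K$. So $\U_\chi$ is simple. A non-zero $2$-cell remains non-zero in $\U_\chi$ by Theorem \ref{T:Nondeg}. The ideal that it generates contains the identity of $1_\lambda$, so one of its closures is non-zero. The converse is clear.
\end{proof}

\begin{remark}
Let $\lambda$ be dominant, and let $\chi$ send each $O_i$ to its leading term. The cyclotomic KLR algebras of highest weight $\lambda$ are quotients of endomorphism algebras of $\U_\chi$, and closing diagrams defines a non-degenerate form on them \cite{Web2,SVV}. The specialized state sum therefore also decides equality in these algebras.
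\end{remark}

\subsection{Complexity of the evaluation}

The formula of Theorem \ref{T:StateSum} may take exponential time to compute. No rewriting system or other algorithm can evaluate diagrams in polynomial time, unless every problem in $\#\mathrm{P}$ can be solved in polynomial time.

\begin{proposition}
Let $\g=\mathfrak{sl}_3$, $\K=\mathbb{Q}$ and $Q_{12}=u+v$, with bubbles of degree zero equal to $1$. Let $(\lambda_1,\lambda_2)=(3,-2)$. Evaluating closed diagrams with outer weight $\lambda$ is $\#\mathrm{P}$-hard.
\end{proposition}

\begin{proof}
Let $G$ be a planar $4$-regular graph. Following a planar embedding, draw a clockwise circle of colour $1$ for each vertex $v$, and a counterclockwise circle of colour $2$ for each edge $e$, with disjoint interiors. For each incidence between $v$ and $e$, bring the two circles together. They are parallel there, and we insert $\tau^2$. This multiplies the diagram by the sum $x_v+y_e$ of their dots.

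By \ref{SSS:Relations} {\bf iv)}, a vertex circle is $0$ with fewer than two dots, and $1$ with exactly two. An edge circle is $0$ with no dot, and $1$ with one dot. Each monomial of $\prod(x_v+y_e)$ has $2|E|=2|V|+|E|$ dots. So it contributes only when each vertex circle has two dots and each edge circle has one.

The diagram therefore counts the ways of assigning each edge to one of its ends so that every vertex receives two edges. These are the Eulerian orientations of $G$. Counting them is $\#\mathrm{P}$-hard for planar $4$-regular graphs \cite{GW}.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BS} S. Barbier and L. Schelstraete. Monoidal Gr\"obner systems and categories of affine Brauer type. arXiv:2609.25159.

\bibitem{BHLW} A. Beliakova, K. Habiro, A. Lauda and B. Webster. Cyclicity for categorified quantum groups. \emph{J. Algebra} 452 (2016).

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel. Topological quantum field theories derived from the Kauffman bracket. \emph{Topology} 34 (1995).

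\bibitem{Bru} J. Brundan. On the definition of Kac-Moody 2-category. \emph{Math. Ann.} 364 (2016).

\bibitem{BSW} J. Brundan, A. Savage and B. Webster. Heisenberg and Kac-Moody categorification. \emph{Selecta Math.} 26 (2020).

\bibitem{BWW} J. Brundan, W. Wang and B. Webster. Categorification of quasi-split iquantum groups. arXiv:2505.22929.

\bibitem{CIM} E. Curtis, D. Ingerman and J. Morrow. Circular planar graphs and resistor networks. \emph{Linear Algebra Appl.} 283 (1998).

\bibitem{Dup} B. Dupont. Rewriting modulo isotopies in Khovanov-Lauda-Rouquier's categorification of quantum groups. \emph{Adv. Math.} 378 (2021).

\bibitem{GLM} S. Gaussent, Z. Liu and P. Malbos. Diagrammatic bases from stratified normalization. arXiv:2609.36020.

\bibitem{GKV} V. Ginzburg, M. Kapranov and E. Vasserot. Residue construction of Hecke algebras. \emph{Adv. Math.} 128 (1997).

\bibitem{GW} H. Guo and T. Williams. The complexity of planar Boolean \#CSP with complex weights. \emph{J. Comput. System Sci.} 107 (2020).

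\bibitem{HS} J. Hu and L. Shi. Graded dimensions and monomial bases for the cyclotomic quiver Hecke algebras. arXiv:2108.05508.

\bibitem{KK} S.-J. Kang and M. Kashiwara. Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras. \emph{Invent. Math.} 190 (2012).

\bibitem{Kh} M. Khovanov. Universal construction of topological theories in two dimensions. arXiv:2007.03361.

\bibitem{KL1} M. Khovanov and A. Lauda. A diagrammatic approach to categorification of quantum groups I. \emph{Represent. Theory} 13 (2009).

\bibitem{KL3} M. Khovanov and A. Lauda. A categorification of quantum $\mathfrak{sl}(n)$. \emph{Quantum Topol.} 1 (2010).

\bibitem{QR} H. Queffelec and D. Rose. The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov-Rozansky homology via categorical skew Howe duality. \emph{Adv. Math.} 302 (2016).

\bibitem{RW} L.-H. Robert and E. Wagner. A closed formula for the evaluation of foams. \emph{Quantum Topol.} 11 (2020).

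\bibitem{Rou} R. Rouquier. 2-Kac-Moody algebras. arXiv:0812.5023.

\bibitem{Sch} L. Schelstraete. Rewriting modulo in diagrammatic algebras and application to categorification. arXiv:2502.03028.

\bibitem{SVV} P. Shan, M. Varagnolo and E. Vasserot. On the center of quiver Hecke algebras. \emph{Duke Math. J.} 166 (2017).

\bibitem{Web2} B. Webster. Knot invariants and higher representation theory. \emph{Mem. Amer. Math. Soc.} 250 (2017).

\bibitem{Web} B. Webster. Unfurling Khovanov-Lauda-Rouquier algebras. arXiv:1603.06311.

\end{thebibliography}
\end{small}

\end{document}
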